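\documentclass[leqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Attainment of the Conformal Walk Dimension on Some Planar Nested Fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when Brownian motion on a planar nested fractal acquires Gaussian heat kernel bounds after a time change and a quasisymmetric change of metric. For fractals without triple points and without separating pairs of points, we prove that this is possible if and only if the fractal contains no segment joining two opposite vertices. In particular, the Lindstr\o m snowflake does not attain its conformal walk dimension, whereas infinitely many punctured snowflakes do.
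\end{abstract}

\maketitle

\section{Introduction}

The heat kernel of Brownian motion on a fractal typically has sub-Gaussian bounds with a walk dimension $\beta>2$. The value of $\beta$ depends on the metric and on the reference measure. Kajino and Murugan \cite{KM} defined the \emph{conformal walk dimension} as the infimum of the values obtainable by a time change and a quasisymmetric change of metric. They proved that it equals $2$ whenever the elliptic Harnack inequality holds. Their \emph{attainment problem} asks for which spaces the value $2$ itself occurs. It amounts to finding a quasisymmetric metric $\theta$ and a measure $\mu$ such that
\begin{equation}\label{eq:G}
\frac{c\,e^{-C\theta(x,y)^2/t}}{\mu(B_\theta(x,\sqrt t))}\le p_t(x,y)\le
\frac{C\,e^{-c\,\theta(x,y)^2/t}}{\mu(B_\theta(x,\sqrt t))}.
\end{equation}

Among nested fractals, the answer was known for the following examples.
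\begin{itemize}
\item The two-dimensional Sierpi\'nski gasket attains. Kigami \cite{Ki08} proved \eqref{eq:G} for the Kusuoka measure, and Kajino \cite{Ka} proved it for the energy measure of a single harmonic function.
\item The Vicsek set and the gaskets of dimension at least three do not attain \cite{KM}.
\end{itemize}
The analogous problem for the Ahlfors regular conformal dimension of the Sierpi\'nski carpet was recently answered in the negative \cite{CJQ,WWZ}, by means of conjugate functions and reflections.

In this paper, we solve the attainment problem for all planar nested fractals that have no triple points and satisfy a three-connectivity condition. If the fractal contains no diameter of its polygon, then \eqref{eq:G} holds for the energy measure and the geodesic distance of every nonconstant harmonic function with unimodal boundary values (Theorem~\ref{th:1}). If it contains a diameter, then no metric and measure will do (Theorem~\ref{th:2}). The first theorem gives infinitely many attaining examples; we know of no earlier one among nested fractals other than the interval and the gasket. The second theorem applies to the Lindstr\o m snowflake.

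Both proofs study the limits of a harmonic function under magnification. Attainment turns on whether such a limit can be constant on a continuum. A continuum has to pass through a junction point, where the flux must then vanish. The key step (Lemma~\ref{lem:omega}) shows that a further magnification at this point gives one particular odd eigenfunction, whose zero set lies on a symmetry axis. A condition on infinitely many limits is thereby reduced to a condition on one line segment.

Several tools come from earlier work. The use of the nonplanarity of $K_{3,3}$ goes back to Tutte \cite{Tu} and was applied to gaskets by Tsougkas \cite{Ts}. Conjugate functions and their positivity properties are classical for finite planar networks \cite{BSST,CIM}. The upper bound for the geodesic distance rests on a theorem of Hino \cite{Hi}. Magnification at a density point is taken from \cite{KM}, and the final counting argument is similar to one in \cite{WWZ}.

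Section~2 gives the setting, the theorems and the examples. Theorems~\ref{th:1} and \ref{th:2} are proved in Sections~3 and 4.

\section{Framework and results}

Let $P\subset\R^2$ be a closed regular $k$-gon, $k\ge3$, and let $D$ be its circumscribed closed disc. The vertices $p_0,\dots,p_{k-1}$ are numbered counterclockwise modulo $k$ and form the set $V_0$. For even $k$, a \emph{diameter} is a segment $[p_j,p_{j+k/2}]$. For odd $k$ there are no diameters.

Let $\{\psi_i\}_{i\in S}$ be finitely many orientation-preserving similitudes of common ratio $1/L<1$ with $P_i:=\psi_i(P)\subset P$, and let $K$ be their attractor. We assume the following throughout.
\begin{itemize}
\item[(N1)] Each vertex of $P$ lies in some $P_i$, and every symmetry of $P$ permutes the $P_i$.
\item[(N2)] Two different $P_i$ are disjoint or meet in one point, which is a vertex of both. No point lies in three of them.
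\item[(N3)] $K$ is connected and has no cut point. If $K\setminus\{x,y\}$ is disconnected for some $x,y$, then $k=3$ and each component of $K\setminus\{x,y\}$ meets $V_0$.
\end{itemize}
The polygon containing $p_j$ is a homothetic copy of $P$. We may therefore assume that $0,\dots,k-1\in S$ and that $\psi_j$ is the homothety fixing $p_j$. Then $K$ is a nested fractal in the sense of \cite{Li}.

For a word $w\in W_n:=S^n$, we write $|w|=n$, $\psi_w=\psi_{w_1}\circ\dots\circ\psi_{w_n}$ and $K_w=\psi_w(K)$. We call $K_w$ a \emph{cell} of level $n$, and $\psi_w(V_0)$ its vertices. A \emph{chart} of $K_w$ is the composition of $\psi_w$ with a rotation of $P$. Let $V_n=\bigcup_{w\in W_n}\psi_w(V_0)$. A point of $V_n\setminus V_0$ is a \emph{junction} if it lies in two cells of level $n$, and is \emph{free} if it lies in only one.

Let $(\cE,\cF)$ be the Dirichlet form of Brownian motion on $K$ \cite{Li,Sa,Ki01}. It is given by a number $r\in(0,1)$ and a form $\cE_0(f)=\sum_{i<j}c_{ij}(f(p_i)-f(p_j))^2$, invariant under the symmetries of $P$, through
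\[
\cE(f)=\lim_{n\to\infty}r^{-n}\sum_{w\in W_n}\cE_0(f\circ\psi_w),\qquad
\cF=\{f\in C(K)\mid \cE(f)<\infty\}.
\]
It is a strongly local regular Dirichlet form on $L^2(K,\mu)$ for every finite Borel measure $\mu$ with full support. A function is \emph{harmonic} if it minimizes $\cE$ given its values on $V_0$. The energy measure $\mu_{\langle f\rangle}$ of $f\in\cF$ has no atoms, and
\begin{equation}\label{eq:osc}
\mu_{\langle f\rangle}(K_w)=2r^{-|w|}\cE(f\circ\psi_w)\gtrsim r^{-|w|}(\osc_w f)^2,
\end{equation}
where $\osc_w$ is the oscillation on $K_w$. For harmonic $f$ the two sides are comparable. Constants implicit in $\lesssim$ and $\asymp$ never depend on the cell.

The \emph{conformal gauge} of $K$ consists of the metrics quasisymmetric to the Euclidean one. Following \cite{KM}, we say that $K$ \emph{attains its conformal walk dimension} if, for some $\theta$ in the gauge and some $\mu$ as above, $(\cE,\cF)$ on $L^2(K,\mu)$ satisfies the parabolic Harnack inequality $\mathrm{PHI}(2)$ with respect to $\theta$.

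A harmonic function $h$ is \emph{unimodal} if $\{j\mid h(p_j)>c\}$ is a cyclic interval, possibly empty or full, for every $c\in\R$. This holds if $h|_{V_0}$ is the restriction of a linear function or the indicator of one vertex. For $\bh=(h_1,\dots,h_d)$, let $\mu_{\langle\bh\rangle}=\sum_j\mu_{\langle h_j\rangle}$. The \emph{geodesic distance} $\rho_{\bh}(x,y)$ is the infimum of the Euclidean lengths of $\bh\circ\gamma$ over all curves $\gamma$ from $x$ to $y$ in $K$.

\begin{thm}\label{th:1}
Suppose that $K$ contains no diameter of $P$. Let $h_1,\dots,h_d$ be nonconstant unimodal harmonic functions. Then $\rho_{\bh}$ is a geodesic metric in the conformal gauge, and $\mathrm{PHI}(2)$ and \eqref{eq:G} hold with $\theta=\rho_{\bh}$ and $\mu=\mu_{\langle\bh\rangle}$. In particular, $K$ attains its conformal walk dimension.
\end{thm}

\begin{thm}\label{th:2}
If $K$ contains a diameter of $P$, then $K$ does not attain its conformal walk dimension.
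\end{thm}

Condition (N3) can often be checked on a finite graph.

\begin{remark}\label{rem:graph}
Let $\Gamma_n$ be the graph whose vertices are the cells of level $n$ and whose edges are the junctions in $V_n$. If $\Gamma_1$ is $3$-connected, then no pair of points separates $K$.

Indeed, $\Gamma_{n+1}$ arises from $\Gamma_n$ by replacing each vertex with a copy of $\Gamma_1$, the old edges being attached at distinct vertices. Hence every $\Gamma_n$ is $3$-connected. If $x$ and $y$ are not junctions, delete the cells containing them and let $n\to\infty$. This shows that $K\setminus\{x,y\}$ is connected. In particular, a cell stays connected when two of its vertices are removed. For general $x,y$, repeat the argument, deleting the corresponding edge in the case of a junction.
\end{remark}

\begin{example}
Let $P$ be a hexagon centered at $0$, and let $L=2m+1$ with $m\ge1$. Take the hexagons $z+L^{-1}P$, where $z$ runs over the points of $(2m/L)P$ in the lattice generated by $(2/L)V_0$. Call the attractor $K^{(m)}$; thus $K^{(1)}$ is the Lindstr\o m snowflake. For $m\ge2$, let $\dot K^{(m)}$ be the attractor obtained by omitting $z=0$.

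In both cases, $\Gamma_1$ is a plane graph in which any two faces share at most a vertex or an edge, so it is $3$-connected. Hence (N1)--(N3) hold. The set $K^{(m)}$ contains the diameters, and therefore does not attain its conformal walk dimension. The set $\dot K^{(m)}$ misses the origin, and therefore attains it.
\end{example}

\begin{remark}
The Sierpi\'nski gasket satisfies (N1)--(N3), so Theorem~\ref{th:1} contains the Gaussian bounds of \cite{Ki08,Ka}. Taking the indicators of the vertices as boundary values gives a measure comparable to the Kusuoka measure. We make no claim about fractals that violate (N2) or (N3).
\end{remark}

\section{Proof of Theorem~\ref{th:1}}

We first express attainment in terms of cells.

\begin{lem}\label{lem:criterion}
Let $\theta$ belong to the conformal gauge, and let $\mu$ be a finite Borel measure with full support. Then $\mathrm{PHI}(2)$ holds if and only if
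\begin{equation}\label{eq:crit}
\mu(K_w)\asymp r^{-|w|}(\diam_\theta K_w)^2\quad\text{for all words }w.
\end{equation}
If $\theta$ is geodesic, these conditions are equivalent to \eqref{eq:G}.
\end{lem}

\begin{proof}
By \cite{GHL} (see also \cite[Section~4]{KM}), $\mathrm{PHI}(2)$ is equivalent to three conditions: $\mu$ is doubling; the elliptic Harnack inequality holds; and, for some $\Lambda>1$ and all small $R$, the capacity of $B_\theta(x,R)$ in $B_\theta(x,\Lambda R)$ is comparable to $R^{-2}\mu(B_\theta(x,R))$. For geodesic $\theta$, it is also equivalent to \eqref{eq:G}.

The elliptic Harnack inequality holds on nested fractals \cite{Ku}, and it depends neither on $\mu$ nor on the choice of $\theta$ in the gauge. By quasisymmetry, $B_\theta(x,R)$ contains a cell $K_w$ with $\diam_\theta K_w\asymp R$ and is covered by boundedly many such cells of the same level. Conversely, every cell contains a ball of radius comparable to its diameter. The capacity above is comparable to $r^{-|w|}$, by \eqref{eq:osc} and a piecewise harmonic cutoff. So the first and third conditions together are equivalent to \eqref{eq:crit}.
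\end{proof}

For harmonic $g$, the \emph{flux} at $p_j$ is $\partial_jg=\sum_lc_{jl}(g(p_j)-g(p_l))$. We have $\cE(g,f)=\sum_jf(p_j)\partial_jg$ and $\partial_j(g\circ\psi_j)=r\partial_jg$. At a point of $V_n\setminus V_0$, the fluxes of the level-$n$ cells containing it sum to zero. We say that $g$ is \emph{balanced} at $x$ if $x\notin V_0$, or if $x=p_j$ and $\partial_jg=0$.

By (N3), a cell with one vertex removed is connected, and hence so is $K\setminus V_0$. Therefore all $c_{ij}$ are positive and the strong maximum principle holds \cite[Section~3.2]{Ki01}. We use it in two forms.
\begin{itemize}
\item[(M1)] If $g$ has a local extremum at a balanced point, then $g$ is constant near that point.
\item[(M2)] If $g$ is nonconstant, each component of $\{g>c\}$ contains a vertex $p_j$ with $\partial_jg>0$.
\end{itemize}

Let $Ag=g\circ\psi_0$ act on the harmonic functions vanishing at $p_0$. In terms of the values at $p_1,\dots,p_{k-1}$, it is a matrix with positive entries, and $-\partial_0$ is a positive left eigenvector with eigenvalue $r$. By the Perron--Frobenius theorem, the space splits as $\R v\oplus N$. Here $Av=rv$, $v>0$ on $K\setminus\{p_0\}$, $N=\ker\partial_0$, and $A|_N$ has spectral radius less than $r$. In particular,
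\begin{equation}\label{eq:isolated}
\text{if $\partial_jg\ne0$, then $p_j$ is an isolated point of $\{g=g(p_j)\}$.}
\end{equation}

We next introduce conjugate functions. The set $X=K\cup\partial D$ is a locally connected continuum without cut points. Hence the components of $D\setminus X$, called \emph{faces}, are Jordan domains \cite{Wh}. For a chart $\Psi$, the points just outside the side $\Psi([p_j,p_{j+1}])$ belong to one face $\ph(\Psi,j)$. The faces $\ph_j=\ph(\mathrm{id},j)$ are \emph{outer}, and the others are \emph{holes}. The two sides of a cell at a free vertex border the same face. At a junction, both cells border the same two faces, and these are distinct since $K$ has no cut point. For each face $\ph$, a chart maps $K\cap\partial\ph$ into the boundary of a single face.

For a function $\chi$ on the faces, let $\chi_\Psi=(\chi(\ph(\Psi,j)))_j\in\R^k$ and $\chi_w=\chi_{\psi_w}$. For $F\in\R^k$, put $\langle F,f\rangle=\sum_jF_j(f(p_j)-f(p_{j+1}))$. Then, for every function $f$ on $V_n$,
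\begin{equation}\label{eq:stokes}
\sum_{w\in W_n}\langle\chi_w,f\circ\psi_w\rangle=\langle\chi_\emptyset,f\rangle,
\end{equation}
because the coefficient of $f(x)$ cancels at each $x\notin V_0$. The same identity holds inside every cell.

Let $h$ be harmonic. By Kirchhoff's law and planar duality, there is a function $h^*$ on the faces, unique up to a constant, such that
\[
h^*(\ph(\Psi,j))-h^*(\ph(\Psi,j-1))=r^{-n}\partial_j(h\circ\Psi)
\]
for all charts $\Psi$ of level $n$, all $n$ and all $j$. For $F\in\R^k$, let $g_F$ be the harmonic function with $g_F(p_0)=0$ and $\partial_jg_F=F_j-F_{j-1}$. Put
\[
Q(F',F)=\cE(g_{F'},g_F)=\langle F',g_F\rangle,\qquad Q(F)=Q(F,F).
\]
Then $\langle F,h\circ\psi_w\rangle=r^{|w|}Q(F,h^*_w)$. Let $e_j$ denote $g_F$ for the $j$th unit vector $F$.

\begin{lem}\label{lem:dual}
Each $e_j$ is unimodal. Moreover,
\[
Q(F',F)=\sum_{i<j}b_{ij}(F'_i-F'_j)(F_i-F_j),
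\]
where $b_{ij}=b_{ji}\ge0$ and $b_{j,j+1}>0$.
\end{lem}

\begin{proof}
The function $e_j$ has flux $1$ at $p_j$ and $-1$ at $p_{j+1}$, and is balanced elsewhere. Suppose that $e_j(p_a)>c>e_j(p_b)$ with $j+1\le a<b\le j+k$. By (M2), there are arcs from $p_a$ to $p_j$ in $\{e_j>c\}$ and from $p_b$ to $p_{j+1}$ in $\{e_j<c\}$. They are disjoint, but their ends interlace on $\partial D$. This is impossible, so $e_j$ is nondecreasing along $p_{j+1},\dots,p_{j+k}$.

Since $Q$ vanishes on constants, it has the stated form with $b_{ij}=e_j(p_{i+1})-e_j(p_i)\ge0$. Finally, $e_j$ cannot take its minimum at the balanced vertex $p_{j+2}$, because all $c_{il}$ are positive. Hence $b_{j,j+1}>0$.
\end{proof}

We extend a unimodal function $h$ to $\partial D$ by interpolating monotonically between consecutive vertices. By (M2),
\begin{equation}\label{eq:conn}
\text{$\{h>c\}$ and $\{h<c\}$ are arcwise connected subsets of $X$ for every $c$.}
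\end{equation}
Let $\cM$ be the closure, in the finite-dimensional space of harmonic functions, of the set of all $h\circ\Psi$ with $h$ unimodal and $\Psi$ a chart. It is invariant under $g\mapsto ag+b$ and under composition with charts. The set
\[
\cM_1=\{g\in\cM\mid g(p_0)=0,\ \osc_K g=1\}
\]
is compact.

\begin{lem}\label{lem:nondeg}
A nonconstant $g\in\cM$ is nonconstant on every cell. It is also nonconstant on every arc in $K\cap\partial\ph$, for every face $\ph$.
\end{lem}

\begin{proof}
Write $g=\lim_nh_n\circ\Psi_n$ with $h_n$ unimodal. Call $x$ \emph{mixed} if $g(x)=0$, $g$ is balanced at $x$, and $g$ is not constant near $x$.

(Step 1) We show that three mixed points $x_1,x_2,x_3$ cannot be the ends of a triod $T$ which, apart from its ends, lies in $K\cap\{g=0\}$ or in a face.

Let $U_i$ be the union of the level-$m$ cells containing $x_i$. For large $m$, these sets are disjoint, and $U_i$ meets only the $i$th leg of $T$ and misses its center. Choose $\eta>0$ such that every nonzero value of $g$ on $V_m$ has modulus greater than $3\eta$. By (M1), $g$ takes both signs arbitrarily near $x_i$. By (M2), applied in a cell, there is an arc $\alpha_i^+\subset U_i\cap\{g>-\eta\}$ from $x_i$ to a point where $g>3\eta$. Similarly, there is an arc $\alpha_i^-\subset U_i\cap\{g<\eta\}$ from $x_i$ to a point where $g<-3\eta$.

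Fix $n$ with $|h_n\circ\Psi_n-g|<\eta$, and transport everything by $\Psi_n$. If $T$ lies in a face, redraw it in the face whose boundary contains the three points $\Psi_n(x_i)$. By \eqref{eq:conn}, the far ends of the $\alpha_i^+$ are joined by a tree $T^+\subset\{h_n>2\eta\}$, and those of the $\alpha_i^-$ by a tree $T^-\subset\{h_n<-2\eta\}$. The trees $T,T^+,T^-$ are disjoint, and $\alpha_i^\pm$ misses $T^\mp$. Stop $\alpha_i^\pm$ when it first meets $T^\pm$. The resulting plane set contains a subdivision of $K_{3,3}$, which is absurd.

(Step 2) Suppose that $g=0$ on a cell. Let $Z$ be the component, containing the interior of that cell, of the open set where $g$ is locally constant. Let $E$ be the set of points of $K\setminus Z$ that are ends of arcs otherwise contained in $Z$. By \eqref{eq:isolated}, all points of $E$ are mixed. Hence $\#E\le2$ by Step~1.

The set $K\setminus Z$ is infinite, and every arc leaving $Z$ meets $E$. Thus $Z$ is a component of the disconnected set $K\setminus E$. By (N3), we have $k=3$, $E=\{x_1,x_2\}$, and $Z$ contains a vertex $x_3\in V_0$. In this case $g$ is itself unimodal, and it has opposite signs at the other two vertices. Step~1 then applies with $h_n=g$ and $\Psi_n=\mathrm{id}$, if $\alpha_3^\pm$ are taken along $\partial D$. This contradiction proves the first assertion.

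If $g=0$ on an arc of $K\cap\partial\ph$, then all points of the arc outside $V_0$ are mixed. This again contradicts Step~1.
\end{proof}

Let $N_+$ be the cone of all $g_F$ with $F_0=F_{k-1}=0$ and $F\ge0$. It is generated by the basis $e_1,\dots,e_{k-2}$ of $N$. Let $\ell$ be the symmetry axis of $P$ through $p_0$.

\begin{lem}\label{lem:tau}
There exist $s\in(0,r)$, $\tau\in N\cap\cM$ and a linear functional $\omega$ on $N$ with the following properties.
\begin{enumerate}
\item $s^{-m}A^mg\to\omega(g)\tau$ as $m\to\infty$, for every $g\in N$.
\item $\omega>0$ on $N_+\setminus\{0\}$.
\item $\{\tau=0\}=K\cap\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $1\le j\le k-2$. Normalize $e_j^*$ to be $1$ on $\ph_j$ and $0$ on the other outer faces. Form a weighted graph on the faces bordering cells of level $n$, by linking the faces of each cell with the weights of Lemma~\ref{lem:dual}. Apply \eqref{eq:stokes} with $\chi$ the indicator of a hole. It shows that $e_j^*$ is harmonic on this connected graph at every hole. Hence $e_j^*\ge0$. The $(i,j)$ entry of $A^m|_N$ is $r^me_j^*(\ph(\psi_0^m,i))$, so $A$ preserves $N_+$.

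If $k=3$, then $N=\R e_1$ and $Ae_1\ne0$ by Lemma~\ref{lem:nondeg}, which gives (i) and (ii).

Let $k\ge4$. We claim that $e_j^*(\ph)>0$ for every hole $\ph$. The curve $\partial\ph$ meets the boundary of each outer face in at most one point, since two such points would separate $K$. So some cell borders $\ph$ and borders holes only. If $e_j^*(\ph)=0$, the minimum principle and $b_{i,i+1}>0$ force $e_j^*=0$ on all faces of that cell. Then $e_j$ is constant on the cell, contrary to Lemma~\ref{lem:nondeg}. This proves the claim.

Since $K\setminus V_0$ is connected, $p_0$ lies in the closure of no outer face other than $\ph_0$ and $\ph_{k-1}$. So for large $m$, each face $\ph(\psi_0^m,i)$ is one of these two or a hole. Thus every row of $A^m|_N$ is zero or strictly positive, and not all rows are zero, by Lemma~\ref{lem:nondeg}. By the Perron--Frobenius theorem, $A^m|_N$ has a simple, strictly dominant eigenvalue, with an eigenvector in $N_+$ and a strictly positive left eigenvector. The same is then true of $A|_N$, and (i) and (ii) follow.

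In both cases $\tau$ is a nonzero multiple of $\lim_ms^{-m}A^me_1$, so $\tau\in\cM$. Let $\sigma$ be the reflection in $\ell$. The involution $g\mapsto-g\circ\sigma$ commutes with $A$ and preserves $N_+$. Hence $\tau$ is odd.

By (M2), $A$ also preserves the cone of odd harmonic functions that are nonnegative on a given side of $\ell$. This cone spans the odd harmonic functions, so by (i) it contains $\tau$ or $-\tau$. By (M1) and Lemma~\ref{lem:nondeg}, $\tau$ has no zero outside $\ell\cup V_0$. Finally, $\tau(p_j)=s^{-1}\tau(\psi_0(p_j))\ne0$ if $p_j\notin\ell$.
\end{proof}

The next lemma is the tool for showing that $\omega$ does not vanish.

\begin{lem}\label{lem:sign}
Let $h$ be unimodal, and let $\Psi$ be a chart of a cell $C$ with $x=\Psi(p_0)\notin V_0$. Put $\ph=\ph(\Psi,0)$ and $\ph'=\ph(\Psi,-1)$. Suppose that $|h|<\eps/2$ on $C$, and that there are $a\in K\cap\partial\ph$ and $b\in K\cap\partial\ph'$ with $h(a)>\eps$ and $h(b)<-\eps$. Let $t_-\le t_+$ be the two numbers $h^*(\ph)$ and $h^*(\ph')$. Then either all entries of $h^*_\Psi$ are at least $t_-$, or all are at most $t_+$.
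\end{lem}

\begin{proof}
Construct a crosscut $\Pi$ of $D$ as follows. Go from $V_0$ to $a$ within $K\cap\{h>\eps\}$, then through $\ph$ to $x$, then through $\ph'$ to $b$, and then back to $V_0$ within $K\cap\{h<-\eps\}$. If $\ph=\ph'$, go directly from $a$ to $b$ through $\ph$. Let $D_1$ be the component of $D\setminus\Pi$ containing the connected set $C\setminus\{x\}$.

Take a nondecreasing $C^2$ function $\Xi$ such that $\Xi'=1$ on $[-\eps/2,\eps/2]$ and $\Xi'=0$ outside $[-3\eps/4,3\eps/4]$. By unimodality, $\Xi\circ h$ is monotone along each of the two arcs of $\partial D$ between the ends of $\Pi$. So the differences $\Xi(h(p_j))-\Xi(h(p_{j+1}))$ with $\ph_j\subset D_1$ have a common sign. Put $\Phi(t)=\min\{t-t_-,0\}$ if they are nonnegative, and $\Phi(t)=\max\{t-t_+,0\}$ otherwise. Define $\chi=\Phi(h^*)$ on the faces contained in $D_1$, and $\chi=0$ on all other faces. Note that $\Phi(h^*)=0$ on $\ph$ and $\ph'$. By \eqref{eq:stokes},
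\begin{equation}\label{eq:neg}
\sum_{w\in W_n}\langle\chi_w,\Xi\circ h\circ\psi_w\rangle=\langle\chi_\emptyset,\Xi\circ h\rangle\le0.
\end{equation}

For large $n$, only cells on which $|h|\le\eps$ contribute to the sum. Such a cell meets $\Pi$ at most in $x$. Hence it lies on one side of $\Pi$, apart from $x$, and so do its faces other than $\ph$ and $\ph'$. Thus $\chi_w=0$ or $\chi_w=\Phi(h^*_w)$. As $\Phi$ is nondecreasing and $1$-Lipschitz, Lemma~\ref{lem:dual} gives $Q(\chi_w,h_w^*)\ge Q(\chi_w)$. Moreover, the entries of $\chi_w$ differ by $O(r^{-n}\osc_wh)$. By Taylor's formula,
\[
\langle\chi_w,\Xi\circ h\circ\psi_w\rangle\ge\Xi'(h(\psi_w(p_0)))\,r^nQ(\chi_w)-O\bigl(r^{-n}(\osc_wh)^3\bigr).
\]
The error terms add up to $O(\cE(h)\max_{w\in W_n}\osc_wh)$, which tends to $0$. So \eqref{eq:neg} implies
\[
\sum_{w\in W_n,\ K_w\subset C}r^nQ(\chi_w)\to0.
\]

Now apply \eqref{eq:stokes} inside $C$ to the function $g_{\chi_\Psi}\circ\Psi^{-1}$, and use the Cauchy--Schwarz inequality. If $m$ is the level of $C$, this bounds $r^mQ(\chi_\Psi)$ by the last sum. Hence $\chi_\Psi$ is constant. Since $\chi(\ph)=0$, we obtain $\Phi(h^*_\Psi)=\chi_\Psi=0$, which is the assertion.
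\end{proof}

We now come to the key lemma.

\begin{lem}\label{lem:omega}
Let $g\in\cM$ be nonconstant, and let $\Psi$ be a chart with $x=\Psi(p_0)\notin V_0$. Suppose that $g_0=g\circ\Psi-g(x)$ belongs to $N$. Then $\omega(g_0)\ne0$ in each of the following cases:
\begin{enumerate}
\item $x$ is a junction;
\item $x$ is free, and $g-g(x)$ takes both signs on $K\cap\partial\ph(\Psi,0)$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $g(x)=0$ and $g=\lim_nh_n\circ\Psi_n$, where $h_n$ is unimodal and $h_n(\Psi_n(x))=0$. Put $\ph=\ph(\Psi,0)$ and $\ph'=\ph(\Psi,-1)$. We claim that there are $a\in K\cap\partial\ph$ and $b\in K\cap\partial\ph'$ with $g(a)g(b)<0$. In case (ii), this is the hypothesis.

Suppose that the claim fails in case (i). By Lemma~\ref{lem:nondeg}, after replacing $g$ with $-g$ if necessary, there are $\eps>0$ and points $a\in K\cap\partial\ph$, $a'\in K\cap\partial\ph'$ at which $g>\eps$. Let $C$ and $C'$ be the two cells at $x$, of a level so high that $|g|<\eps/2$ on them. On each of them, $g$ is nonconstant and has flux $0$ at $x$. Hence $g$ takes negative values on both.

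For large $n$, these facts about values persist for $h_n\circ\Psi_n$. Transport everything by $\Psi_n$. Join $a$ to $x$ and $x$ to $a'$ through the two faces at $x$, and join $a'$ to $a$ within $\{h_n>\eps\}$, using \eqref{eq:conn}. We obtain a Jordan curve that crosses between $C$ and $C'$ at $x$ and meets them nowhere else. It therefore separates $C\setminus\{x\}$ from $C'\setminus\{x\}$. But the connected set $\{h_n<0\}\subset X$ meets both sets and misses the curve. This proves the claim.

We may now assume that $g(a)>\eps$ and $g(b)<-\eps$. Choose $m$ with $|A^mg_0|<\eps/2$. For large $n$, Lemma~\ref{lem:sign} applies to $h_n$ and the chart $\Psi_n\circ\Psi\circ\psi_0^m$. In the limit, the flux at $x$ vanishes, and we obtain $A^mg_0\in N_+\cup(-N_+)$. By Lemma~\ref{lem:nondeg}, $A^mg_0\ne0$. Hence $s^m\omega(g_0)=\omega(A^mg_0)\ne0$.
\end{proof}

\begin{prop}\label{prop:doubling}
Let $h\in\cM$ be nonconstant.
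\begin{enumerate}
\item $\osc_{wi}h\asymp\osc_wh$ for all words $w$ and all $i\in S$.
\item $\osc_wh\asymp\osc_{w'}h$ if $|w|=|w'|$ and $K_w\cap K_{w'}\ne\emptyset$.
\end{enumerate}
\end{prop}

\begin{proof}
Assertion (i) follows from Lemma~\ref{lem:nondeg} and the compactness of $\cM_1$.

For (ii), let $x\in V_l\setminus V_{l-1}$ be the common point of two different cells $K_w$ and $K_{w'}$. The two cells of level $l$ at $x$ lie in one cell of level $l-1$. Restricting to that cell and normalizing, we may assume that $l=1$ and $h\in\cM_1$. Let $\Psi$ be the chart with $\Psi(p_0)=x$ of either level-one cell at $x$, and write
\[
h\circ\Psi-h(x)=\alpha v+g,\qquad g\in N.
\]
The fluxes at $x$ cancel, so $|\alpha|$ is the same for the two cells. By Lemma~\ref{lem:omega}(i), $|\alpha|+|\omega(g)|$ is a positive continuous function of $h\in\cM_1$. It is therefore bounded below. By Lemma~\ref{lem:tau}(i),
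\[
|\omega(g)|s^m\lesssim\osc_KA^mg\lesssim s^m.
\]
Since $s<r$, it follows that
\[
\osc_KA^m(\alpha v+g)\asymp|\alpha|r^m+\osc_KA^mg\asymp|\alpha|r^m+s^m.
\]
The right-hand side is the same for the two cells. Take $m=|w|-1$.
\end{proof}

\begin{prop}\label{prop:continuum}
Suppose that $K$ contains no diameter. Then there is $c>0$ such that $\osc_\gamma g\ge c\osc_Kg$ for every $g\in\cM$ and every continuum $\gamma\subset K$ containing two points of $V_0$.
\end{prop}

\begin{proof}
Otherwise, compactness gives a function $g\in\cM_1$ that is constant on a nondegenerate continuum. For large $n$, this continuum is not contained in a single cell of level $n$. So it has a nondegenerate subcontinuum $\gamma$ that lies in one cell and contains a junction $x$ that is a vertex of this cell. Let $\Psi$ be the chart of the cell with $\Psi(p_0)=x$.

By \eqref{eq:isolated}, $g_0=g\circ\Psi-g(x)$ belongs to $N$. By Lemmas~\ref{lem:tau} and \ref{lem:omega}, $s^{-m}A^mg_0$ converges to a nonzero multiple of $\tau$. For large $m$, the continuum $\gamma$ leaves $\Psi(\psi_0^m(K))$. Hence $A^mg_0$ vanishes on a continuum joining $p_0$ to another point of $V_0$. Passing to a Hausdorff limit, we find that $\tau$ does too. By Lemma~\ref{lem:tau}(iii), this last continuum is a diameter, a contradiction.
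\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
Put $O_w=\max_j\osc_wh_j$. By \eqref{eq:osc},
\begin{equation}\label{eq:mass}
\mu_{\langle\bh\rangle}(K_w)\asymp r^{-|w|}O_w^2.
\end{equation}
Hino \cite[Theorem~2.2]{Hi} proved that
\[
\rho_{\bh}(x,y)\le\sup\{f(y)-f(x)\mid f\in\cF,\ \mu_{\langle f\rangle}\le\mu_{\langle\bh\rangle}\}
\]
for irreducible strongly local regular forms with $\cF\subset C(K)$ on compact spaces with a finitely ramified cell structure. This includes the present setting. By \eqref{eq:osc} and \eqref{eq:mass}, the supremum is $\lesssim O_w$ when $x,y\in K_w$. Since also $\rho_{\bh}(x,y)\ge|\bh(x)-\bh(y)|$, we obtain
\begin{equation}\label{eq:diam}
\diam_{\rho_{\bh}}K_w\asymp O_w.
\end{equation}

For $x\ne y$, let $n$ be the largest level at which $x$ and $y$ lie in intersecting cells. Then $|x-y|\asymp L^{-n}$. Let $K_w$ be a cell of level $n$ containing $x$. By \eqref{eq:diam} and Proposition~\ref{prop:doubling}, $\rho_{\bh}(x,y)\lesssim O_w$.

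Conversely, let $K_u\subset K_w$ be a cell of level $n+1$ containing $x$. After a curve from $x$ to $y$ leaves $K_u$ for the last time, it crosses an adjacent cell of level $n+1$ from one vertex to another. By Propositions~\ref{prop:doubling} and \ref{prop:continuum}, its image under $\bh$ has length $\gtrsim O_w$. Therefore
\[
\rho_{\bh}(x,y)\asymp O_w.
\]

For some $c>0$ and all words $w,u$, we have
\[
c^{|u|}\le O_{wu}/O_w\lesssim r^{|u|/2},
\]
by Proposition~\ref{prop:doubling}(i) and \eqref{eq:mass}. It follows that $\rho_{\bh}$ is a metric quasisymmetric to the Euclidean one. It is a length metric on a compact space, hence geodesic. Finally, \eqref{eq:mass} and \eqref{eq:diam} give \eqref{eq:crit}, and Lemma~\ref{lem:criterion} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{th:2}}

In this section, we assume that $K$ contains a diameter, so that $k\ge4$. For a contradiction, we also assume that $\theta$ and $\mu$ satisfy \eqref{eq:crit}. We write $\theta_w=\diam_\theta K_w$. By quasisymmetry, distinct vertices of $K_w$ are at $\theta$-distance comparable to $\theta_w$. The measure $\mu$ is doubling and has no atoms.

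The following fact is known in greater generality (see \cite{KM}). We include the short proof.

\begin{lem}\label{lem:ac}
$\mu_{\langle h\rangle}\ll\mu$ for every harmonic function $h$.
\end{lem}

\begin{proof}
Suppose that $f$ is $\Lambda$-Lipschitz on a cell with respect to $\theta$. By \eqref{eq:crit}, every subcell $K_u$ satisfies $r^{-|u|}\cE_0(f\circ\psi_u)\lesssim\Lambda^2\mu(K_u)$. Summing and passing to the limit, we see that $f$ has finite energy on the cell and that $\mu_{\langle f\rangle}\lesssim\Lambda^2\mu$ there.

Define $f_n$ on each cell $K_w$ of level $n$ as a Lipschitz extension of $h|_{\psi_w(V_0)}$, with constant $\lesssim\osc_wh/\theta_w$ and with values in $h(K_w)$. Then $f_n\in\cF$, $\mu_{\langle f_n\rangle}\ll\mu$, and
\[
\cE(f_n)\lesssim\sum_{w\in W_n}r^{-n}(\osc_wh)^2\asymp\cE(h).
\]
Moreover, $f_n\to h$ uniformly. By Mazur's lemma, convex combinations of the $f_n$ converge to $h$ in $\cF$, and the assertion follows.
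\end{proof}

We call a harmonic function $g$ \emph{$c$-chained} if
\[
\sum_{u\in\mathcal U}\osc_ug\ge c\osc_wg
\]
whenever $\{K_u\}_{u\in\mathcal U}$ is a finite family of subcells of a cell $K_w$ whose union is connected and contains two vertices of $K_w$. This property is preserved by limits, by $g\mapsto ag+b$, and by composition with charts.

\begin{lem}\label{lem:chain}
For some $c>0$, there is a nonconstant $c$-chained function in $\cM$.
\end{lem}

\begin{proof}
Let $h$ be nonconstant and unimodal, and let $f=d\mu_{\langle h\rangle}/d\mu$. By the martingale convergence theorem, there are a point $x$ with $0<f(x)<\infty$ and cells $K_{w_n}\ni x$, $|w_n|=n$, such that the $\mu$-average of $|f-f(x)|$ over $K_{w_n}$ tends to $0$. For each fixed word $u$, the ratio $\mu(K_{w_nu})/\mu(K_{w_n})$ is bounded below. Hence
\[
\mu_{\langle h\rangle}(K_{w_nu})/\mu(K_{w_nu})\to f(x).
\]
By \eqref{eq:osc} and \eqref{eq:crit}, for all large $n$ we have
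\[
\osc_{w_nu}h\asymp f(x)^{1/2}\,\theta_{w_nu},
\]
with constants independent of $u$. Normalize $h\circ\psi_{w_n}$ to lie in $\cM_1$, and let $g$ be a subsequential limit. The triangle inequality for $\theta$ shows that $g$ is $c$-chained for some $c>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
(Step 1) We show that $\tau$ is $c$-chained. Take $g$ from Lemma~\ref{lem:chain}.

The point $\psi_j(p_{j+1})$ lies in the interior of a side of $P$, and $P_j$ leaves an angle $2\pi/k$ of $P$ uncovered there. Since $k\ge4$, condition (N2) allows no second polygon at this point, so it is free. Its images under charts show that the free vertices bordering $\ph_0$ are dense in $K\cap\partial\ph_0$.

By Lemma~\ref{lem:nondeg}, $g$ is nonconstant on $K\cap\partial\ph_0$. So we can choose such a free vertex $x$ for which $g-g(x)$ takes both signs on this set. Let $\Psi$ be a chart with $\Psi(p_0)=x$. The flux at a free vertex is zero, so $g_0=g\circ\Psi-g(x)$ belongs to $N$. By Lemmas~\ref{lem:omega}(ii) and \ref{lem:tau}(i), $s^{-m}A^mg_0$ converges to a nonzero multiple of $\tau$. Hence $\tau$ is $c$-chained.

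(Step 2) By symmetry, $K$ contains the diameter $I=[p_0,p_{k/2}]$, and $\tau=0$ on $I$. For small $\eps>0$, let $\{K_u\}_{u\in\mathcal U}$ be the family of maximal cells that meet $I$ and satisfy $\osc_u\tau\le\eps$. Their union is connected and contains $I$, and $|\tau|\le\eps$ on it. By Proposition~\ref{prop:doubling}(i), $\osc_u\tau\gtrsim\eps$ for $u\in\mathcal U$. By Lemma~\ref{lem:nondeg}, $n(\eps):=\min_{u\in\mathcal U}|u|$ tends to infinity as $\eps\to0$.

Put $\tau_\eps=(-\eps)\vee\tau\wedge\eps$, which coincides with $\tau$ on these cells. By \eqref{eq:osc} and the Markov property,
\[
\sum_{u\in\mathcal U}r^{-|u|}(\osc_u\tau)^2\lesssim\cE(\tau_\eps)\le\cE(\tau,\tau_\eps)=\sum_j\tau_\eps(p_j)\partial_j\tau\lesssim\eps.
\]
Therefore
\[
\sum_{u\in\mathcal U}\osc_u\tau\lesssim\frac{r^{n(\eps)}}{\eps}\sum_{u\in\mathcal U}r^{-|u|}(\osc_u\tau)^2\lesssim r^{n(\eps)}\longrightarrow0.
\]
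This contradicts Step~1. So no pair $(\theta,\mu)$ satisfies \eqref{eq:crit}, and the theorem follows from Lemma~\ref{lem:criterion}.
\end{proof}

\end{document}
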